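\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\FL}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mean}{\mathsf m}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\title[Talbot effect without integrability]{Talbot effect for generalized Benjamin--Ono equations}
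\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the Talbot effect of the periodic Benjamin--Ono equation
does not depend on integrability. We allow any polynomial nonlinearity,
and perturbations of the dispersion which include the intermediate long
wave and Smith equations. We construct the flow for all data of bounded
variation, although a jump places the datum outside the energy space.
The solution is a gauged free wave, up to a remainder which is smoother
by almost half a derivative. For data with a jump, continuity at an
irrational time and H\"older regularity of each order below $1/2$ are
then decided by arithmetic conditions that are the same for all these
equations. At rational times, jumps revive as jumps and logarithmic
cusps of conserved total strength. The flow is local in time in general
and global for quadratic nonlinearities. The proofs use gauges cut off
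to cones of space-time frequencies, together with divisor bounds.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{eq:main}
 \partial_tu=H\partial_x^2u+\cK u-\partial_xF(u),
 \qquad u(0)=u_0,\qquad x\in\T=\R/(2\pi\Z).
\end{equation}
The unknown is real, $H$ has Fourier multiplier $-i\sgn(n)$, and $F$
is any real polynomial. The operator $\cK$ has multiplier $i\kappa(n)$,
where $\kappa$ is real and odd and
\begin{equation}\label{eq:kappa}
 \kappa(n)=c_1n+c_0+O(n^{-1/2}),\qquad n\to+\infty.
\end{equation}
For $\cK=0$ and $F(u)=u^2$ this is the Benjamin--Ono (BO) equation.
Higher powers give the modified and generalized BO equations, for which
no integrable structure is known. With $F(u)=u^2$, the dispersion
relations $n^2\coth(hn)-n/h$ and $n\sqrt{n^2+1/h}$ give the
intermediate long wave (ILW) and Smith equations.

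A step function evolving under the free Schr\"odinger equation on $\T$
is again a step function when $t/(2\pi)$ is rational, and is a
continuous fractal at typical times. This form of the Talbot effect was
described by Berry and Klein \cite{BK} and established by Oskolkov
\cite{Osk} and Rodnianski \cite{Rod}. For the linearized BO, ILW and
Smith equations, Boulton, Olver, Pelloni, and Smith \cite{BOPS} found
that jumps can also revive as logarithmic cusps.

It was conjectured that the effect survives nonlinear perturbations;
see the account in \cite{ES}. The computations of G.~Chen and Olver
\cite{CO} support this for integrable and nonintegrable models alike.
Erdo\u{g}an and Tzirakis proved it for KdV and cubic NLS
\cite{ET1,ET2}. For BO, X.~Chen \cite{Chen} recently found exact
arithmetic criteria for continuity and H\"older regularity and described
the singularities at rational times; see also \cite{Dich}. His analysis
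starts from a smoothing theorem of G\'erard, Kappeler, and Topalov
\cite{GKT}, whose proof uses the Birkhoff coordinates of the equation.

For general $F$ the first difficulty is the existence of a solution.
A function with a jump is not in the energy space $H^{1/2}$.
Well-posedness of the periodic generalized BO equation was proved in
$H^1$ by Molinet and Ribaud \cite{MR} and in $H^{3/4}$ by Molinet and
Tanaka \cite{MT}. For $F(u)=\pm u^3$, Guo, Lin, and Molinet \cite{GLM}
reached $H^{1/2}$, and Schippa \cite{Sch} obtained existence, without
uniqueness, in $H^s$ for $s>1/4$. For higher powers we know of no
earlier construction of solutions with discontinuous data. The ILW flow
exists in $L^2$ \cite{CLOP}, but we know of no proof of its Talbot effect.

We construct the solution of \eqref{eq:main} for every datum of bounded
variation and prove the Talbot effect throughout its lifespan. No
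smallness or sign condition is imposed.

\subsection{Main results}

Put $\jb n=\max(1,|n|)$, and let $\FL^s$ be the space of distributions
on $\T$ with finite norm
\[
 \|f\|_{\FL^s}=\sup_n\jb n^s|\wh f(n)|.
\]
Then $BV(\T)\subset\FL^1$. We use the measure $dx/(2\pi)$ and write
$\mean(f)=\wh f(0)$. The operator $\partial_x^{-1}$ has multiplier
$(in)^{-1}$ for $n\ne0$ and annihilates constants.

\begin{theorem}[The flow for discontinuous data]\label{main:flow}
For every real $u_0\in\FL^1$ there are an open interval $I\ni0$ and a
distributional solution
$u\in C(I;L^2)\cap L^\infty_{\rm loc}(I;\FL^1)$ of \eqref{eq:main}
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that smooth real data are bounded in $\FL^1$ and converge
to $u_0$ in $L^2$. On each compact interval $J\subset I$ containing
zero, their classical solutions eventually exist and converge to $u$
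in $C(J;L^2)$.
\item The interval $I$ contains $[-T,T]$, where $T>0$ depends only on
the equation and on a bound for $\|u_0\|_{\FL^1}$. At a finite endpoint
of $I$, the norm $\|u(t)\|_{\FL^1}$ tends to infinity.
\item If $\deg F\leq2$, then $I=\R$.
\end{enumerate}
\end{theorem}

Properties (i) and (ii) determine $I$ and $u$. Associate with this
solution a gauge, a drift, and a phase:
\begin{equation}\label{eq:gauge}
\begin{gathered}
 A(t)=\tfrac12\partial_x^{-1}F'(u(t)),\qquad
 y(t)=\int_0^t\mean\bigl(F'(u(t'))\bigr)\,dt'-c_1t,\\
 \theta(t)=c_0t-\int_0^t\|\partial_xA(t')\|_2^2\,dt'.
\end{gathered}
\end{equation}

\begin{theorem}[Gauge representation]\label{main:representation}
Put $f_0=e^{-iA(0)}u_0$. For every $t\in I$,
\begin{equation}\label{eq:representation}
 u(t,x)=2\operatorname{Re}\Bigl(e^{iA(t,x)+i\theta(t)}
  \sum_{n\geq1}\wh f_0(n)\,e^{itn^2+in(x-y(t))}\Bigr)+r(t,x),
\end{equation}
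where $r\in L^\infty_{\rm loc}(I;\FL^s)$ for every $s<3/2$.
In particular, $r(t)\in C^\gamma\cap H^{\gamma+1/2}$ for every
$0<\gamma<1/2$.
\end{theorem}

For an irrational number $\alpha$, let $q_j$ denote the denominators of
its continued-fraction convergents. Regularity of $u(t)$ always refers
to a suitable representative.

\begin{theorem}[Irrational times]\label{main:irrational}
Let $u_0\in BV(\T)$ be real and have a nonzero jump. If $t\in I$ and
$\alpha=t/(2\pi)$ is irrational, then
\[
 u(t)\in C^0(\T)\iff u(t)\in L^\infty(\T)\iff
 \sum_j\frac{\log q_{j+1}}{\sqrt{q_j}}<\infty,
\]
and, for $0<\gamma<1/2$,
\[
 u(t)\in C^\gamma(\T)\iff
 \sup_j\frac{q_{j+1}}{q_j^{1/\gamma-1}}<\infty.
\]
For almost every $t\in I$, the upper Minkowski dimension of the graph
of $u(t)$ is $3/2$.
\end{theorem}

For $z\in\T$, define real functions $\mathcal C_z,\mathcal J_z$ by
$\mathcal C_z+i\mathcal J_z=\sum_{n\geq1}e^{in(x-z)}/n$. The first is
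the cusp $-\log|2\sin((x-z)/2)|$. The second is a sawtooth with a jump
of height $\pi$ at $z$.

\begin{theorem}[Rational times]\label{main:rational}
Let $u_0$ be real and piecewise $C^{1,\gamma}$ for some $\gamma>0$,
with jumps $[u_0]_{x_j}$ at finitely many points $x_j$. If
$t=2\pi p/q\in I$, then
\[
 u(t)-\sum_z(\mathsf a_z\mathcal C_z+\mathsf b_z\mathcal J_z)\in C^0(\T),
\]
where $z$ runs over the distinct points $x_j+y(t)+2\pi l/q$,
$0\leq l<q$, and the real coefficients satisfy
\begin{equation}\label{eq:strength}
 \sum_z(\mathsf a_z^2+\mathsf b_z^2)=\frac1{\pi^2}\sum_j[u_0]_{x_j}^2.
\end{equation}
\end{theorem}

Thus the nonlinearity moves the singularities and exchanges jumps with
cusps, but does not alter their total strength. For ILW and the Smith
equation these conclusions hold at all times. Two questions remain
open here. We do not prove global existence when $\deg F\geq3$. Also,
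our bound for $r$ does not reach the endpoint $\gamma=1/2$, which is
known for BO \cite{Chen}.

\subsection{The proof and earlier work}

The new work is in Theorems~\ref{main:flow}
and~\ref{main:representation}. The arithmetic criteria are those of
\cite{Chen}, and we deduce Theorems~\ref{main:irrational}
and~\ref{main:rational} from \eqref{eq:representation} by the results
and arguments of that paper on quadratic Fourier series.

A wave of frequency $N$ is transported by the coefficient $a=F'(u)$.
For BO, Tao's gauge \cite{Tao} removes this transport. For general $F$,
the time derivative of the gauge contains
$\partial_x^{-1}(F'''(u)u_xHu_x)$, which is too singular to estimate
directly when $u$ has jumps. We therefore remove only the part of $a$
whose space-time frequency $(k,\sigma)$ satisfies $|k|\ll N$ and
$|\sigma|\ll N|k|$. On this cone the interaction is nonresonant, and
the equation is not needed to differentiate the gauge.

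Outside the cone there are true resonances. Three waves of frequency
$N^{1/2}$ can produce a component of $a$ with $|k|\asymp1$ and
$|\sigma|\asymp N$. A divisor bound shows that such a component has
size about $N^{-3/2}$, which pays for the derivative and leaves a gain
of $N^{-1/2}$. This step needs bounds on individual Fourier
coefficients, and is the reason for working in $\FL^s$. Divisor bounds
fail when two frequencies cancel. We show that the large terms of that
kind are exactly those removed by the cone and the drift.

Space-time Fourier norms and divisor counting go back to Bourgain
\cite{Bou}. Gr\"unrock and Herr \cite{GH} used them in
Fourier--Lebesgue spaces for the derivative NLS, and Deng, Nahmod, and
Yue \cite{DNY} solved that equation in a class of functions with
prescribed structure. Gauges depending on the frequency were introduced
by Herr, Ionescu, Kenig, and Koch \cite{HIKK}. For global existence we
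follow the idea of \cite{CFLOP}, applying Gronwall's inequality to
quantities conserved by BO. This is our only use of integrability.

\subsection{Organization}
Section~\ref{sec:spaces} introduces the norms.
Section~\ref{sec:multi} contains the multilinear estimates, and
Section~\ref{sec:linear} solves the linear equation with the rough
transport term. Section~\ref{sec:flow} constructs the flow and its
representation, and Section~\ref{sec:global} proves global existence
for quadratic $F$. Section~\ref{sec:talbot} derives the Talbot effect.

\section{Notation and function spaces}\label{sec:spaces}

\subsection{Conventions and the moving frame}
The projection onto frequencies $n\geq0$ is $\Pi$, and $\mathcal A$ is
the Wiener algebra of $\T$. We put $\omega(n)=n|n|$ and let $E(t)$ have
multiplier $e^{it\omega(n)}$. If $p>1$, then $\FL^p$ is a Banach
algebra and acts by multiplication on $\FL^{p'}$ for $0\leq p'\leq p$.

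Replacing $F(u)$ by $F(u)-c_1u$, we assume $c_1=0$. After the change
of variables $x\mapsto x+y(t)$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:frame}
 \partial_tu=H\partial_x^2u+\cK u
   -\partial_x\bigl(F(u)-\mean(F'(u))\,u\bigr).
\end{equation}
We solve \eqref{eq:frame} for complex data, so that bounds on
holomorphic maps will also give difference estimates.

Fix an integer $d\geq\max(2,\deg F)$, and put $c=1/(200d)$. Let
$\delta>0$ be sufficiently small in terms of $d$, and set
\[
 \eps=\delta^2,\qquad s=1-\eps,\qquad s_0=1-\eps/2,\qquad
 s_*=\tfrac32-\sqrt\delta,\qquad\beta=2d\eps.
\]
A constant $C$ in an exponent depends only on $d$. Thus $C\eps$ is much
smaller than $\delta$, and $C\delta$ is much smaller than $\sqrt\delta$.
Implied constants may depend on $\delta$ and on the equation.

\subsection{Space-time norms}
Free waves are $2\pi$-periodic in time. We work with functions on
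$\T^2$ and impose the equation only near $t=0$. For a frequency
$\xi=(n,\tau)\in\Z^2$, corresponding to $e^{i(nx+\tau t)}$, put
\[
 |\xi|=\max(1,|n|,|\tau|^{1/2}),\qquad\lambda(\xi)=\tau-\omega(n).
\]
The size $|\xi|$ is subadditive. We call $\lambda(\xi)$ the modulation
and $\{n\}\times\Z$ a row. With $R\geq1$ dyadic, define
\begin{align*}
 \|f\|_{Y^p}&=\sup_{n,R}R^p\sum_{\tau:\ R\leq|(n,\tau)|<2R}|\wh f(n,\tau)|,\\
 \|w\|_X&=\|w\|_{Y^s}+\sup_\xi|\xi|^s\jb{\lambda(\xi)}^{1-\delta}|\wh w(\xi)|,\\
 \|g\|_\G&=\sum_\zeta|\zeta|^{1-\beta}|\wh g(\zeta)|
       +\sup_\zeta|\zeta|^{2-\beta}|\wh g(\zeta)|.
\end{align*}
The space $X$ holds waves, and $\G$ holds gauges.

Let $N$ range over $0,\pm1,\pm2,\pm4,\dots$. The projection $P_N$
retains the spatial frequencies with $1\leq n/N<2$, and $P_0$ retains
$n=0$. Let $\X_N$ consist of the sums $\sum_lg_lw_l$ with the following
supports:
\begin{equation}\label{eq:support}
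 \wh w_l(m,\tau)\ne0\ \Rightarrow\ \tfrac12\leq m/N\leq3,\qquad
 \wh g_l(\zeta)\ne0\ \Rightarrow\ \zeta=0\ \text{or}\ |\zeta|\leq c|N|.
\end{equation}
For $N=0$ the first condition means $m=0$. The norm is the infimum of
$\sum_l\|g_l\|_\G\|w_l\|_X$. Our solution space is the Banach space
$\X$ of families $\mathbf u=(u_N)$ with norm $\sup_N\|u_N\|_{\X_N}$.
We write $u=\sum_Nu_N$.

\begin{lemma}[Products]\label{lem:products}
If $p,p'>0$ and $p+p'<1$, then
$\|ff'\|_{Y^{1-p-p'}}\lesssim\|f\|_{Y^{1-p}}\|f'\|_{Y^{1-p'}}$.
The space $\G$ is an algebra contained in $Y^{1-\beta}$, and
$\|u\|_{Y^s}\lesssim\|\mathbf u\|_\X$.
\end{lemma}
\begin{proof}
Pieces of $f$ and $f'$ of sizes $R\geq R'$ contribute
$O(R^{-1+p}R'^{\,p'})$ to a given row, because the second piece has
$O(R')$ rows. The output has size $O(R)$. Summing over the sizes, with
the symmetric case, proves the first assertion. The algebra property
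follows from $|\zeta+\zeta'|\leq2\max(|\zeta|,|\zeta'|)$, and the
inclusion is immediate. Finally, multiplication by $g_l$ in
\eqref{eq:support} changes sizes by a bounded factor, and each row
meets boundedly many $u_N$.
\end{proof}

In particular, $u$ is continuous in time with values in $\FL^p$ for
$p<s$, hence in $L^{2d}$ by the Hausdorff--Young inequality.

\subsection{The Duhamel operator}
Let $\|f\|_\cN$ be the least constant $B$ such that
\begin{align}
 |\wh f(\xi)|&\leq B\jb n|\xi|^{-2+\delta/4},\label{eq:N1}\\
 \sum_\tau\frac{|\wh f(n,\tau)|}{\jb{\lambda(n,\tau)-\mu}}
  &\leq B\jb n^{-s_*}\bigl\langle\mu/\jb n\bigr\rangle^{1-\beta}
  \label{eq:N2}
\end{align}
for all $\xi=(n,\tau)$ and $\mu\in\Z$. The weaker norm $\cN_0$ requires
\eqref{eq:N2} only for $\mu=0$. Note that \eqref{eq:N1} alone implies
\begin{equation}\label{eq:crude}
 \sup_\mu\sum_\tau\frac{|\wh f(n,\tau)|}{\jb{\lambda(n,\tau)-\mu}}
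 \lesssim B\jb n^{-1+\delta}.
\end{equation}

Fix a smooth real periodic function $\vartheta$ with $\vartheta(t)=t$
on $[-1,1]$. For a periodic function $b(t)$, put
\[
 \mathcal Ib(t)=\wh b(0)\vartheta(t)
   +\sum_{\mu\ne0}\wh b(\mu)\frac{e^{i\mu t}-1}{i\mu}.
\]
Then $\cD f=E(t)\,\mathcal I\bigl(E(-\cdot)f\bigr)$ is periodic in time,
and equals $\int_0^tE(t-t')f(t')\,dt'$ for $|t|\leq1$.

\begin{lemma}\label{lem:duhamel}
One has $\sup_t\|\cD f(t)\|_{\FL^{s_*}}\lesssim\|f\|_{\cN_0}$. If $f$
has spatial frequencies $\jb n\gtrsim N\geq1$, then
$\|\cD f\|_X\lesssim N^{-\eps}\|f\|_{\cN_0}$. For every $\varkappa>0$
there are $T\in(0,1]$ and a linear operator $\cD_\varkappa:\cN_0\to X$
of norm at most $\varkappa$ which acts separately on each spatial mode
and satisfies $\cD_\varkappa f=\cD f$ for $|t|\leq T$.
\end{lemma}
\begin{proof}
Normalize $\|f\|_{\cN_0}=1$ and consider one mode, with $N=\jb n$.
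By \eqref{eq:N2}, this row of $\wh{\cD f}$ has $\ell^1$ norm
$O(N^{-s_*})$. This proves the first assertion, and the second for the
terms containing $\vartheta$ or $-1$. The remaining term has
coefficients $\wh f/(i\lambda)$. Its pointwise bound follows from
\eqref{eq:N1} if $\jb\lambda\geq|\xi|^{1/3}$. Otherwise
$|\xi|\asymp N$, and \eqref{eq:N2} gives $|\wh f|\lesssim N^{1/3-s_*}$,
which suffices. Its $Y^s$ bound follows from \eqref{eq:N2} for
$R\leq N^{4/3}$ and from \eqref{eq:N1} for larger $R$.

For the last assertion, we keep $\cD$ on all sufficiently high modes.
On each of the finitely many others, $v=\wh{\cD f}(\cdot,n)$ satisfies
$v(0)=0$ and $|\wh v(\mu)|\lesssim_n\jb\mu^{-7/4}$. Multiply it by
$\chi_T=\chi(\cdot/T)$, where $\chi\in C_c^\infty(-2,2)$ is real and
equals one on $[-1,1]$. Then
\[
 \wh{\chi_Tv}(\tau)=\sum_\mu\wh v(\mu)
   \bigl(\wh\chi_T(\tau-\mu)-\wh\chi_T(\tau)\bigr).
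\]
For $|\mu|\leq\max(1/T,|\tau|/2)$ the bracket is
$O(T\min(1,T|\mu|)\jb{T\tau}^{-2})$. For the other $\mu$, use
$\|\wh\chi_T\|_{\ell^1}\lesssim1$ and
$|\wh\chi_T(\tau)|\lesssim T\jb{T\tau}^{-2}$. The sum is
$O_n(\min(T,1/|\tau|)^{7/4})=O_n(T^{1/4}\jb\tau^{-3/2})$.
The $X$ norm of this mode is therefore $O_n(T^{1/4})$, and we take $T$ small.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}

\subsection{Configurations}
Take $\ell\leq2d$ families in the unit ball of $\X$. We bound the
Fourier coefficient of their product at $\xi=(n,\tau)$, with absolute
values inside all sums. Put $\rho=|\xi|$.

Choose a piece $N_i$ from each family. By the definition of the norm we
may assume that it is one product $g_iw_i$, with
$\|g_i\|_\G,\|w_i\|_X\leq1$ and nonnegative Fourier coefficients.
Restrict $\wh w_i$ to $R_i\leq|\eta|<2R_i$, and call $R_i$ the scale of
the factor. Then $|N_i|\leq4R_i$. Order the factors so that
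$R_1\geq R_2\geq\cdots$, and put $R_i=1$ for $i>\ell$.

A \emph{configuration} is a choice of frequencies $\eta_i$ of $w_i$ and
$\zeta_i$ of $g_i$ such that the $\xi_i=\eta_i+\zeta_i$ add up to
$\xi$. Its \emph{mass} is $\prod_i\wh w_i(\eta_i)\wh g_i(\zeta_i)$.
The spatial components of $\eta_i$ and $\xi_i$ are $m_i$ and $n_i$.
We say that two indices are \emph{paired} if $m_i+m_j=0$.

Necessarily $R_1\geq\rho/(6d)$. Since
$\|\wh w_i\|_{\ell^1}\lesssim R_i^\eps$, the total mass is
$O(R_1^{-1+C\eps})$. All choices of pieces and scales with
$R_1>\rho^{10}$ thus contribute $O(\rho^{-9})$, and the number of other
choices is $O(\rho^\eps)$. We therefore fix the pieces and scales, with
$R_1\lesssim\rho^{10}$. We may also assume that $\rho$ is large.

The following consequences of Lemma~\ref{lem:products} are used
throughout. Let $f$ be a product of some of the $w_i$ and $g_i$, and
let $h$ be a product of some of the $g_i$. Then
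\begin{gather}
 \|\wh f\|_{\ell^1}\lesssim\rho^{C\eps},\qquad
 \sup_k\sum_{\sigma:\ |(k,\sigma)|\gtrsim\rho}\wh f(k,\sigma)
    \lesssim\rho^{-1+C\eps},\label{eq:rows}\\
 \sum_{|\zeta|\geq Q}\wh h(\zeta)\lesssim Q^{-1+\beta},\qquad
 \wh h(\zeta)\lesssim|\zeta|^{-2+\beta}.\label{eq:shifts}
\end{gather}
Factors not mentioned in an estimate are summed in $\ell^1$.

\begin{lemma}[Counting]\label{lem:count}
Let $i,j,e$ be distinct indices. Then
\begin{align}
 (\wh w_i*\wh w_j)(k,\sigma)&\lesssim
   (R_iR_j)^{-s}(1+\rho^{C\delta}|k|^{-1/2})\qquad(k\ne0),\label{eq:two}\\
 \sum_\sigma(\wh w_i*\wh w_j)(0,\sigma)&\lesssim R_i^{-s}\rho^{C\eps}.
   \label{eq:pair}
\end{align}
The terms of $\wh w_i*\wh w_j*\wh w_e$ in which no two of the three
indices are paired contribute, at each frequency,
\begin{equation}\label{eq:three}
 O\bigl(\rho^{C\delta}(R_iR_jR_e)^{-1}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
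Summing first over the modulations bounds the left side of
\eqref{eq:two} by a multiple of
\[
 (R_iR_j)^{-s}\sum_{m_i+m_j=k}
   \jb{\sigma-\omega(m_i)-\omega(m_j)}^{-1+2\delta}.
\]
If $m_im_j\geq0$, then
$\omega(m_i)+\omega(m_j)=\pm\frac12(k^2+(m_i-m_j)^2)$, and these terms
have bounded sum. Otherwise $\omega(m_i)+\omega(m_j)=k(|m_i|+|m_j|)$,
and the sum is $O(1+\rho^{C\delta}|k|^{-1+2\delta})$. For
\eqref{eq:pair}, use the row bound $R_i^{-s}$ for $w_i$ and the
$\ell^1$ bound for $w_j$.

For three factors the modulations give the weight
$\jb{\sigma-\mu}^{-1+3\delta}$, where
$\mu=\omega(m_i)+\omega(m_j)+\omega(m_e)=O(\rho^{20})$. It is enough to
show that $\mu$ and $k=m_i+m_j+m_e$ determine the triple in
$O(\rho^\eps)$ ways. If the signs agree, then $p=m_i-m_j$ and
$p'=m_j-m_e$ satisfy $2(p^2+pp'+p'^2)=3|\mu|-k^2$, and the divisor
bound for the Eisenstein integers applies. Otherwise we may assume
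$m_i,m_j\geq0>m_e$. In that case
\[
 k^2-\mu=2(m_i+m_e)(m_j+m_e)\ne0,
\]
and the ordinary divisor bound applies.
\end{proof}

\subsection{Two pointwise bounds}

\begin{lemma}[Two large factors]\label{lem:twolarge}
If $\ell\geq2$ and $|n|\gtrsim\rho$, the total mass is
$O\bigl(\rho^{-1+C\eps}/\min(R_2,\rho)\bigr)$.
\end{lemma}
\begin{proof}
Put $k=m_1+m_2$. For $|k|\geq\rho^{1/4}$ apply \eqref{eq:two}. For each
smaller $k$, the other factors, including all the $g_i$, lie in the row
$n-k$ and have mass $O(\rho^{-1+C\eps})$ by \eqref{eq:rows}. The values
$0<|k|<\rho^{1/4}$ therefore contribute
$O((R_1R_2)^{-s}\rho^{-3/4+C\delta})$. By \eqref{eq:pair}, the value
$k=0$ contributes $O(\rho^{-2+C\eps})$.
\end{proof}

\begin{lemma}[Large time frequency]\label{lem:time}
There is $c_*>0$, depending only on $d$, such that for $|n|\leq c_*\rho$
the total mass is
\[
 O\bigl(\rho^{-3+C\delta}+n^2\rho^{-4+C\eps}\bigr).
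\]
The second term can be omitted if $R_1|n|\leq c_*\rho^2$.
\end{lemma}
\begin{proof}
Here $|\tau|=\rho^2$. Fix $c'>0$ small in terms of $d$. If
$|\lambda(\eta_i)|\geq c'\rho^2$ for some $i$, then $R_i\gtrsim\rho$
and $\wh w_i(\eta_i)\lesssim\rho^{-3+C\delta}$, as required. Assume
from now on that all these modulations are smaller than $c'\rho^2$.
Every factor with $R_i\geq\rho/(6d)$ then has $|m_i|\geq R_i/2$.

Put $\zeta=\sum_i\zeta_i$. Its spatial component is at most $R_1/25$ in
modulus, and $|n|\leq R_1/10$ if $c_*$ is small. The other $m_i$ must
therefore compensate for $m_1$. Hence $\ell\geq2$ and
$R_2\asymp R_1\gtrsim\rho$.

Suppose that index $1$ or $2$ is paired. The pair has mass
$O(\rho^{-1+C\eps})$, spatial frequency zero, and time frequency at most
$2c'\rho^2$. Fix its frequencies. We claim that everything else has
mass $O(\rho^{-2+C\delta})$. If $|\zeta|\geq c'\rho$, this follows from
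\eqref{eq:shifts}. Otherwise the time frequency $\tau$ requires a
remaining factor with $R_e\geq\rho/(6d)$. Since $n$ and $\zeta$ are
small compared with $m_e$, a second remaining factor has scale
$\gtrsim\rho$. If these two are not paired, use \eqref{eq:two}. If they
are paired, use \eqref{eq:pair}; what is then left still has frequency
of size $\gtrsim\rho$, so \eqref{eq:rows} applies. This proves the
claim, and the paired configurations have mass $O(\rho^{-3+C\delta})$.

Suppose now that neither $1$ nor $2$ is paired. Fix the dyadic size $Q$
of $\max(R_3,|\zeta|)$. Then $Q\lesssim R_1$ and $m_1+m_2=n+O(Q)$.
Since $|\omega(m_1)+\omega(m_2)|\lesssim R_1|m_1+m_2|$, comparison of
time frequencies gives
\begin{equation}\label{eq:compare}
 \rho^2\lesssim R_1(|n|+Q).
\end{equation}
The mass is $O(\rho^{C\delta}R_1^{-2}Q^{-1})$. This follows from
\eqref{eq:three} if $R_3>|\zeta|$, and from \eqref{eq:two} and
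\eqref{eq:shifts} otherwise. For $Q\geq c'|n|$, \eqref{eq:compare}
turns it into $O(\rho^{-3+C\delta})$.

For $Q<c'|n|$ we have $|m_1+m_2|\asymp|n|$ and $R_1|n|\gtrsim\rho^2$.
This case cannot occur under the last hypothesis of the lemma, if $c_*$
is small. When it occurs, \eqref{eq:two} bounds the mass by a multiple of
$n^2\rho^{-4+C\eps}(1+\rho^{C\delta}|n|^{-1/2})$. The bracket is bounded
for $|n|\geq\rho^{1/4}$, and the whole expression is $O(\rho^{-3})$ for
smaller $n$.
\end{proof}

\subsection{The nonlinearity outside the cones}
Let $N_0$ be a large dyadic number, to be chosen later. For
$|N|\geq N_0$, put $K_N=|N|^{1-\eps}$ and
\[
 \Gamma_N=\{(k,\sigma):0<|k|\leq K_N,\ |\sigma|\leq K_N|k|\}.
\]
For $|N|<N_0$, let $\Gamma_N$ be empty. Given $\mathbf u\in\X$, let
$a_N$ be the Fourier projection of $a=F'(u)$ onto $\Gamma_N$, and define
\[
 \cQ(\mathbf u)=F(u)-\mean(a)\,u-\sum_Na_Nu_N.
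\]

\begin{proposition}\label{prop:nonlinear}
The map $\mathbf u\mapsto\partial_x\cQ(\mathbf u)$ is a continuous
polynomial from $\X$ to $\cN$, with bounds depending on $N_0$.
\end{proposition}
\begin{proof}
It suffices to treat $F(u)=u^\ell$ with $\ell\geq2$. Call an index $i$
\emph{transported} if $n_i=n$ or $\xi-\xi_i\in\Gamma_{N_i}$.
A configuration occurs in $\cQ$ with the multiplier
\[
 1-\#\{i:\ i\text{ is transported}\}.
\]
We consider only configurations for which this does not vanish. By the
definition of the cone, a transported index satisfies
\begin{equation}\label{eq:transported}
 |n_i|\asymp|n|,\qquad
 |\lambda(\xi)-\lambda(\xi_i)|\gtrsim|n|\,|n-n_i|.
\end{equation}
We shall prove
\begin{align}
 |\wh\cQ(\xi)|&\lesssim\rho^{-2+C\eps}&&\text{for all }\xi,\label{eq:Q1}\\
 |\wh\cQ(\xi)|&\lesssim\rho^{-5/2+C\delta}
    &&\text{if }|\lambda(\xi)|\leq2|n|^{3/2}.\label{eq:Q2}
\end{align}
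These bounds suffice. The first gives \eqref{eq:N1} for
$\partial_x\cQ$, and by \eqref{eq:crude} it gives \eqref{eq:N2} for
$|\mu|\geq|n|^{3/2}$. For smaller $\mu$, use \eqref{eq:Q2} on
$|\lambda|\leq2|n|^{3/2}$. On the rest of the row the denominator in
\eqref{eq:N2} is at least $|n|^{3/2}$, and Lemma~\ref{lem:products}
bounds the row sum of $|\wh{\partial_x\cQ}|$ by $O(|n|^{C\eps})$.

For $|n|\leq c_*\rho$, Lemma~\ref{lem:time} gives \eqref{eq:Q1}. Assume
henceforth that $|n|\asymp\rho$ and that $\rho$ is large compared with
$N_0$. Call a set of configurations \emph{negligible} if its mass is
$O(\rho^{-5/2+C\delta})$.

\smallskip\noindent\emph{Step 1: one large factor.}
Suppose $R_2\leq\rho^{1-2\eps}$, and write $\xi-\xi_1=(k,\sigma)$. Then
$|k|\lesssim R_2$ and $|N_1|\asymp\rho$. By \eqref{eq:transported}, no
index other than $1$ can be transported. Hence $1$ is not transported
either, which means $k\ne0$ and $|\sigma|>K_{N_1}|k|$. In particular,
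$k^2\lesssim R_2|k|\lesssim\rho^{-\eps}|\sigma|$. Lemma~\ref{lem:time}
applies to the factors $2,\dots,\ell$ without its second term. Using
the row bound for $g_1w_1$, we obtain the mass
\[
 O\Bigl(\rho^{-s}\sum_{k\ne0}(\rho^{1-\eps}|k|)^{-3/2+C\delta}\Bigr),
\]
which is negligible. For $R_2>\rho^{1-2\eps}$, Lemma~\ref{lem:twolarge}
gives $O(\rho^{-2+C\eps})$. This proves \eqref{eq:Q1}.

For \eqref{eq:Q2} we may now assume $R_2>\rho^{1-2\eps}$ and
$|\lambda(\xi)|\lesssim\rho^{3/2}$. The pointwise bound in $X$ shows
that configurations with $|\lambda(\eta_i)|\geq\rho^{3/2}$ for $i=1$ or
$2$ are negligible. Discard them, so that $|m_i|\geq R_i/2$ for
$i=1,2$. Put $M=\rho^{1/2-\delta}$.

\smallskip\noindent\emph{Step 2: neither $1$ nor $2$ is paired.}
If $R_3\geq M$, the mass is negligible by \eqref{eq:three}. If
$|\sum_i\zeta_i|\geq M$, it is negligible by \eqref{eq:two} and
\eqref{eq:shifts}. In the remaining case $m_1+m_2=n+O(M)$, and therefore
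\[
 \omega(m_1)+\omega(m_2)-\omega(m_1+m_2)=O(\rho^{3/2}).
\]
The modulus of the left side is twice the product of the two smallest
of $|m_1|$, $|m_2|$, $|m_1+m_2|$. This is $\gtrsim\rho^{2-4\eps}$, so
that case is empty.

\smallskip\noindent\emph{Step 3: $m_i+m_j=0$ with $i\in\{1,2\}$.}
Now $R_i,R_j\gtrsim\rho^{1-2\eps}$. The pair $w_iw_j$ has total mass
$O(\rho^{-1+C\eps})$ by \eqref{eq:pair}. The other waves and all the
gauges lie together in the row $n$, and also have total mass
$O(\rho^{-1+C\eps})$. The following three cases are negligible.
\begin{enumerate}[label=(\alph*)]
\item One of $|\lambda(\eta_i)|,|\lambda(\eta_j)|$ is at least $M^2$.
For each value of $\eta_i+\eta_j$ the pair then has mass
$O(\rho^{-2+C\delta})$. We multiply this by the row bound for the rest.
\item Some $|\zeta_l|\geq M$. Fix $\eta_i,\eta_j$. One of the remaining
frequencies has size $\gtrsim\rho$. If it belongs to a gauge,
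\eqref{eq:shifts} bounds the remaining mass by $O(\rho^{-2+C\eps})$.
If it belongs to a wave, the pointwise bound for that wave and the tail
bound for $g_l$ give $O(\rho^{-1+C\eps}M^{-1})$.
\item Neither (a) nor (b) holds, and two factors outside the pair have
scale at least $M$. Fix $\eta_i,\eta_j,\zeta_i,\zeta_j$, whose sum has
size $O(M)$. Lemma~\ref{lem:twolarge} bounds the mass of the other
factors by $O(\rho^{-1+C\eps}M^{-1})$.
\end{enumerate}
In all other configurations exactly one factor $e$ outside the pair has
scale at least $M$, and $|\xi-\xi_e|\lesssim M$. Since $|N_e|\asymp\rho$
and $M^2=\rho^{1-2\delta}$ is much smaller than $K_{N_e}$, the index $e$
is transported. The multiplier does not vanish, so a second index is
transported. By \eqref{eq:transported} it is some $l\in\{i,j\}$. We have
$\lambda(\xi_l)=O(\rho M)$, so \eqref{eq:transported} also gives
$m_l=n+O(\rho^{1/2})$. The pair is thus confined to $O(\rho^{1/2})$
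rows of $w_l$, and its mass is $O(\rho^{1/2-2s})$. Multiplication by
the row bound for the rest proves \eqref{eq:Q2}.
\end{proof}

\section{The linear equation with rough transport}\label{sec:linear}

Fix $\mathbf u$ in a ball of $\X$. In this section constants depend on
the radius of the ball but not on $N_0$. Define
\[
 \cL_Nv=\partial_tv-H\partial_x^2v-ic_0\sgn(N)v+\partial_x(a_Nv)
 \qquad(|N|\geq N_0),
\]
and $\cL_N=\partial_t-H\partial_x^2$ for $|N|<N_0$. Equation
\eqref{eq:frame} for $u=\sum_Nu_N$ reads
\begin{equation}\label{eq:system}
 \sum_N\cL_Nu_N=\Phi(\mathbf u):=-\partial_x\cQ(\mathbf u)+\cK u
    -ic_0\sum_{|N|\geq N_0}\sgn(N)u_N.
\end{equation}
We describe the gauges for $N\geq N_0$. For $N\leq-N_0$ one replaces
$i$ by $-i$.

\subsection{The gauges}
Put
\[
 A_N=\tfrac12\partial_x^{-1}a_N,\qquad
 \theta_N=\mathcal I\bigl(c_0-\tfrac14\mean(a_N^2)\bigr),\qquad
 \Psi_N=A_N+\theta_N.
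\]
On positive frequencies $H\partial_x^2=-i\partial_x^2$. For $|t|\leq1$,
direct differentiation gives
\begin{equation}\label{eq:conjugation}
 (\partial_t+i\partial_x^2-ic_0)(e^{i\Psi_N}w)
   +\partial_x(a_Ne^{i\Psi_N}w)
 =e^{i\Psi_N}(\partial_t+i\partial_x^2+V_N)w,
\end{equation}
where the potential
\[
 V_N=(i\partial_t+\partial_x^2)A_N+\tfrac i4\bigl(a_N^2-\mean(a_N^2)\bigr)
\]
has spatial mean zero. Let $g_N^\pm$ be the Fourier projection of
$e^{\pm i\Psi_N}$ onto $|\zeta|\leq cN$. Define $A$ and $\theta$ by
\eqref{eq:gauge}, reading $\|\partial_xA\|_2^2$ as
$\mean((\partial_xA)^2)$ when $u$ is complex.

\begin{lemma}\label{lem:gauge}
The functions $A_N$ and $g_N^\pm$ are bounded in $\G$. The difference
$g_N^\pm-e^{\pm i\Psi_N}$ is $O_p(N^{-p})$ in $C^p(\T^2)$ for every $p$.
For $|t|\leq1$,
\begin{equation}\label{eq:limitgauge}
 \|e^{\pm iA(t)}\|_{\FL^{2-\beta}}\lesssim1,\qquad
 \|g_N^\pm(t)-e^{\pm i(A(t)+\theta(t))}\|_{\mathcal A}\lesssim N^{-1/2+\delta}.
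\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:products}, $a\in Y^{1-d\eps}$. Since
$|\wh A(k,\sigma)|=|\wh a(k,\sigma)|/(2|k|)$ for $k\ne0$, this bounds the
sum in $\|A\|_\G$, and the supremum over $|k|>c_*|\zeta|$.
Lemma~\ref{lem:time} bounds the rest of the supremum. Thus $A$ and its
projections $A_N$ are bounded in $\G$. The row bounds for $a$ also show
that $\mean(a_N^2)$ has uniformly summable Fourier coefficients, so
$\theta_N$ is bounded in $\G$. As $\G$ is an algebra, so is $g_N^\pm$.

The function $\Psi_N$ is a bounded multiple of $\vartheta$ plus a
trigonometric polynomial with frequencies of size at most $2K_N$. The
exponential of the first term is uniformly smooth. In the exponential
series of the second, only powers of order $\gtrsim N^\eps$ reach
frequencies of size $cN/2$. The factorials give the second assertion.

The first bound in \eqref{eq:limitgauge} holds because $A(t)$ is bounded
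in the algebra $\FL^{2-\beta}$. A frequency with $k\ne0$ outside
$\Gamma_N$ has size at least $K_N^{1/2}$. Hence
$\|A(t)-A_N(t)\|_{\mathcal A}\lesssim N^{-1/2+\delta}$, and
\[
 |\theta(t)-\theta_N(t)|\lesssim\sum_{k\ne0}
  |k|^{-1+d\eps}\max(|k|,K_N^{1/2})^{-1+d\eps}\lesssim N^{-1/2+\delta}.
\]
The second bound in \eqref{eq:limitgauge} follows.
\end{proof}

\begin{lemma}\label{lem:potential}
If $f$ and $w$ have spatial frequencies in $[N/2,3N]$, then
\[
 \|g_N^-f\|_{\cN_0}\lesssim\|f\|_\cN,\qquad
 \|V_Nw\|_{\cN_0}\lesssim\|w\|_X.
\]
\end{lemma}
\begin{proof}
A frequency $\zeta$ of $g_N^-$ changes sizes by a bounded factor and
modulations by $O(N|\zeta|)$. The resulting factor $|\zeta|^{1-\beta}$
from \eqref{eq:N2} is summable against $|\wh{g_N^-}|$. This proves the
first estimate.

Normalize $\|w\|_X=1$, and let $V'$ and $V''$ be the two terms in the
definition of $V_N$. With $\zeta=(k,\sigma)$, we have
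\[
 |\wh{V'}(\zeta)|\lesssim|\zeta|^2|\wh A_N(\zeta)|,\qquad
 \|\wh{V'}\|_{\ell^1}\lesssim N^{1+\beta},\qquad
 \|\wh{V''}\|_{\ell^1}\lesssim N^{C\eps}.
\]
We first check \eqref{eq:N1}. If $|\xi|\geq10N$, then
$|\wh w(\xi-\zeta)|\lesssim|\xi|^{-3+C\delta}$, and the $\ell^1$ bounds
suffice. For $|\xi|<10N$ it is enough to obtain $O(N^{-1+C\eps})$. This
is immediate for $V''$. On $|k|\leq c_*|\zeta|$, Lemma~\ref{lem:time}
gives $|\wh{V'}(\zeta)|\lesssim|k|^{-1+C\eps}$, and we sum against the
row bounds for $w$. On $|k|\asymp|\zeta|\asymp R$ we have
$|\wh{V'}|\lesssim R|\wh a|$. The second largest scale in the product
$aw$ is then $\gtrsim R$, so Lemma~\ref{lem:twolarge} gives
$O(N^{-1+C\eps})$ for each dyadic $R\leq N$.

The left side of \eqref{eq:N2} at $\mu=0$ is bounded by a multiple of
\[
 N^{-s}\sum_\zeta|\wh V_N(\zeta)|\,\jb{\sigma-k(2n-k)}^{-1+2\delta}.
\]
If $|\sigma|\leq N|k|/2$, the bracket is $\gtrsim N|k|$. This covers the
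support of $\wh{V'}$, on which $|\zeta|^2\leq N|k|$. The sum for $V'$ is
therefore $O(N^{-1/2+C\delta}\|A_N\|_\G)$, and the corresponding part
for $V''$ is $O(N^{-1+C\delta})$. If $|\sigma|>N|k|/2$, then
Lemma~\ref{lem:time}, with at most $2d-2$ factors, gives
$|\wh{V''}(\zeta)|\lesssim N^{C\eps}(N|k|)^{-1}$. Summing over
$0<|k|\leq2K_N$ and $|\sigma|\leq2N^2$ gives $O(N^{-1+C\delta})$ again.
Altogether we obtain $O(N^{-3/2+C\delta})=O(N^{-s_*})$.
\end{proof}

\subsection{Solving the linear system}

\begin{proposition}\label{prop:linear}
Let $N_0$ be sufficiently large, let $0<\varkappa\leq1$, and take $T$
from Lemma~\ref{lem:duhamel}. There is a linear map
$(u_0,f_*)\mapsto\mathbf v$ from $\FL^{s_0}\times\cN$ to $\X$,
depending holomorphically on $\mathbf u$, such that
\[
 \sum_N\cL_Nv_N=f_*\quad(|t|<T),\qquad\sum_Nv_N(0)=u_0.
\]
If $\mathbf v^0$ has pieces $E(t)P_Nu_0$ for $|N|<N_0$ and no others, then
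\begin{equation}\label{eq:linearbound}
 \|\mathbf v-\mathbf v^0\|_\X\lesssim
  N_0^{-\eps/2}\|u_0\|_{\FL^{s_0}}+\varkappa\|f_*\|_\cN.
\end{equation}
Moreover, $v=\sum_Nv_N$ satisfies, for $|t|\leq T$,
\begin{equation}\label{eq:linearrep}
 \bigl\|\Pi v(t)-e^{iA(t)+i\theta(t)}E(t)(e^{-iA(0)}\Pi u_0)\bigr\|_{\FL^{s_*}}
 \lesssim_{N_0}\|u_0\|_{\FL^{s_0}}+\|f_*\|_\cN.
\end{equation}
\end{proposition}
\begin{proof}
We first attach an approximate solution to any
$(\phi,f)\in\FL^{s_0}\times\cN$. For $|N|<N_0$, take
$v_N=E(t)P_N\phi+\cD_\varkappa P_Nf$. For $N\geq N_0$, put
$J=\lceil20/\eps\rceil$ and
\begin{equation}\label{eq:parametrix}
\begin{gathered}
 w_N^0=E(t)\bigl(g_N^-(0)P_N\phi\bigr)+\cD_\varkappa(g_N^-P_Nf),\\
 w_N=\sum_{j=0}^J(-\cD V_N)^jw_N^0,\qquad v_N=g_N^+w_N.
\end{gathered}
\end{equation}
Each multiplication by $V_N$ moves spatial frequencies by at most
$2K_N$, so they remain in $[N/2,3N]$ when $N_0$ is large. By
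Lemmas~\ref{lem:duhamel} and~\ref{lem:potential}, $\cD V_N$ has norm
$O(N^{-\eps})$ on this part of $X$. Thus
\begin{equation}\label{eq:piecebound}
 \|v_N\|_{\X_N}\lesssim\|w_N\|_X\lesssim
  N^{-\eps/2}\|\phi\|_{\FL^{s_0}}+\varkappa\|f\|_\cN.
\end{equation}

Replacing $e^{i\Psi_N}$ by $g_N^+$ in \eqref{eq:conjugation} produces
an error $e_Nw+e_N'\partial_xw$. By Lemma~\ref{lem:gauge}, the periodic
coefficients $e_N,e_N'$ and the function $g_N^+g_N^--1$ are
$O_p(N^{-p})$ in every $C^p$. Their spatial frequencies are at most
$2cN$. For $|t|<T$ we obtain $\cL_Nv_N=P_Nf+\mathcal E_N$ and
$v_N(0)=P_N\phi+\mathcal E_N'$, where
\begin{align*}
 \mathcal E_N&=(g_N^+g_N^--1)P_Nf+g_N^+V_N(-\cD V_N)^Jw_N^0
      +e_Nw_N+e_N'\partial_xw_N,\\
 \mathcal E_N'&=(g_N^+g_N^--1)(0)\,P_N\phi.
\end{align*}
Every term of $\mathcal E_N$ has spatial frequency $\asymp N$ and
satisfies \eqref{eq:N1} with constant $O(N^{-20}\|(\phi,f)\|)$. By
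\eqref{eq:crude}, its $\cN$ norm is $O(N^{-19}\|(\phi,f)\|)$. Also,
$\|\mathcal E_N'\|_{\FL^2}\lesssim N^{-19}\|\phi\|_{\FL^{s_0}}$.
Hence $\mathcal E(\phi,f)=\sum_{|N|\geq N_0}(\mathcal E_N',\mathcal E_N)$
has operator norm at most $1/2$ for large $N_0$.

Apply the construction to $(\phi,f)=(1+\mathcal E)^{-1}(u_0,f_*)$.
This solves the system exactly. Since $\mathcal E_N'$ does not involve
$f$, we have $\|\phi-u_0\|_{\FL^2}\lesssim N_0^{-1}\|u_0\|_{\FL^{s_0}}$,
and \eqref{eq:linearbound} follows from \eqref{eq:piecebound}. The
construction consists of bounded multilinear maps, exponentials in $\G$,
and a Neumann series, with bounds uniform in $N$. It is therefore
holomorphic in $\mathbf u$.

For \eqref{eq:linearrep} we use the following observation. Let
$b\in\FL^{2-\beta}$, and let $b_N$ have frequencies at most $cN$ and
satisfy $\|b_N-b\|_{\mathcal A}\lesssim N^{-1/2+\delta}$. If the
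functions $h_N$ are bounded in $\FL^s$ and have frequencies in
$[N/2,3N]$, then
\begin{equation}\label{eq:paraproduct}
 \sum_{N\geq N_0}(b_N-b)h_N\in\FL^{s_*}.
\end{equation}
Indeed, the frequencies of $b_N-b$ up to $cN$ give coefficients
$O(N^{-s-1/2+\delta})$, supported where $n\asymp N$. The higher ones
give $O(N^\eps\max(N,|n|)^{-2+\beta})$ at $n$. Both bounds can be summed.

Write $\equiv$ for equality up to a term bounded in $\FL^{s_*}$. By
\eqref{eq:parametrix} and the first assertion of Lemma~\ref{lem:duhamel},
\[
 \Pi v(t)\equiv\sum_{N\geq N_0}g_N^+(t)E(t)\bigl(g_N^-(0)P_N\phi\bigr),
 \qquad|t|\leq T.
\]
By \eqref{eq:limitgauge} and \eqref{eq:paraproduct} we may replace
$g_N^+(t)$ by $e^{iA(t)+i\theta(t)}$, and then $g_N^-(0)$ by
$e^{-iA(0)}$. Finally, $\sum_{N\geq N_0}P_N\phi\equiv\Pi u_0$.
\end{proof}

\section{The nonlinear flow}\label{sec:flow}

\begin{proposition}[Local theory]\label{prop:local}
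For every $B>0$ there are $T>0$ and a bounded holomorphic map
$u_0\mapsto u$ from $\{\|u_0\|_{\FL^{s_0}}<B\}$ to
$C([-T,T];L^{2d})$ such that $u$ solves \eqref{eq:frame} with datum
$u_0$. Real data give real solutions, and smooth real data give the
classical solutions. For $|t|\leq T$,
\begin{equation}\label{eq:localrep}
 \bigl\|e^{-iA(t)}\Pi u(t)-e^{i\theta(t)}E(t)(e^{-iA(0)}\Pi u_0)
 \bigr\|_{\FL^{s_*}}\lesssim_B1.
\end{equation}
For real $u_0\in\FL^1$ one also has
$\|u(t)\|_{\FL^1}\lesssim_B1+\|u_0\|_{\FL^1}$.
\end{proposition}
\begin{proof}
The family $\mathbf v^0$ has norm at most $C_1B$, with $C_1$ independent
of $N_0$. Work on the ball of radius $C_1B+2$ in $\X$. Choose $N_0$ so
that Proposition~\ref{prop:linear} applies and the first term of
\eqref{eq:linearbound}, with its constant, is at most $1/8$.

The map $\Phi$ in \eqref{eq:system} is a continuous polynomial with
values in $\cN$. For $\partial_x\cQ$ this is
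Proposition~\ref{prop:nonlinear}. By \eqref{eq:kappa}, the other terms
apply a multiplier of size $O_{N_0}(\jb N^{-1/2})$ to each $u_N$. The
pointwise and row bounds for $u_N$ then give \eqref{eq:N1} and
\eqref{eq:N2}. Choose $\varkappa$ so that the second term of
\eqref{eq:linearbound} is at most $1/8$ for $f_*=\Phi(\mathbf u)$. This
determines $T$.

Let $\mathcal T(\mathbf u)$ be the family that
Proposition~\ref{prop:linear} assigns to $(u_0,\Phi(\mathbf u))$. It is
holomorphic, and $\|\mathcal T(\mathbf u)-\mathbf v^0\|_\X\leq1/4$. By
Cauchy's estimate, $\mathcal T$ is a contraction of the closed ball of
radius $C_1B+1$. Its fixed point depends holomorphically on $u_0$ and
satisfies \eqref{eq:system}, hence \eqref{eq:frame}. For real $u_0$ the
map $\mathcal T$ commutes with $(u_N)\mapsto(\overline{u_{-N}})$, so the
solution is real. Estimate \eqref{eq:localrep} and the $\FL^1$ bound
follow from \eqref{eq:linearrep} and \eqref{eq:limitgauge}.

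For smoothness we use the parameter argument of Angenent \cite{Ang}.
The solution map commutes with spatial translations. If $u_0$ is smooth,
then $z\mapsto u_0(\cdot+z)$ is a smooth curve in the ball of data.
Hence $z\mapsto u(\cdot,\cdot+z)$ is smooth in $C([-T,T];L^2)$, and
$u\in C([-T,T];H^p)$ for every $p$. Smooth real solutions are unique,
by the $L^2$ energy estimate for the difference of two solutions of
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:flow}\textup{(i), (ii)} and of
Theorem~\ref{main:representation}]
A sequence which is bounded in $\FL^1$ and converges in $L^2$ also
converges in $\FL^{s_0}$. Apply Proposition~\ref{prop:local} with any
$B\geq\|u_0\|_{\FL^1}+1$. The classical solutions in (i) eventually
exist on $[-T,T]$, stay bounded in $\FL^1$, and converge in
$C([-T,T];L^{2d})$. Their drifts converge uniformly, so the same is true
in the original frame. At $t=\pm T$ the hypotheses of (i) hold again,
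and we repeat the argument to obtain a maximal interval $I$. From any
$t\in I$ the solution extends for a time depending only on a bound for
$\|u(t)\|_{\FL^1}$. This proves (i) and (ii).

By (i), the solution does not depend on $\delta$. Given $\delta$ and a
compact subinterval of $I$, divide the latter into finitely many
intervals to which Proposition~\ref{prop:local} applies. Since $E(t)$
is a group of isometries of $\FL^{s_*}$ and the phases $\theta$ add,
\eqref{eq:localrep} extends to the whole subinterval. Moreover,
$e^{-iA(0)}\Pi u_0-\Pi f_0\in\FL^{s_*}$, because its $n$th coefficient
is bounded by a multiple of
$\sum_{m\geq0}\jb{|n|+m}^{-2+\beta}\jb m^{-1}$. Multiply
\eqref{eq:localrep} by $e^{iA(t)}$, use
$u=2\operatorname{Re}\Pi u-\mean(u)$, and undo the translation. This
gives \eqref{eq:representation} with $r$ locally bounded in $\FL^{s_*}$.
As $\delta\to0$, $s_*\to3/2$.
\end{proof}

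\section{Global existence for quadratic nonlinearities}\label{sec:global}

The linear case is trivial. If $\deg F=2$, a translation and a rescaling
of $u$ reduce us to $F(u)=u^2$ with $\kappa$ bounded. Smooth solutions
conserve the $L^2$ norm, and constants in this section may depend on it.

\begin{proposition}\label{prop:global}
Smooth real solutions satisfy
$\|u(t)\|_{\FL^1}\leq Ce^{C|t|}(1+\|u_0\|_{\FL^1})$, where $C$ depends
only on $\sup|\kappa|$ and on a bound for $\|u_0\|_2$.
\end{proposition}
\begin{proof}
We use these facts from \cite{GK,Ger}. On $\Pi L^2$, put $T_bf=\Pi(bf)$
and $L=-i\partial_x-T_u$. This self-adjoint operator has an orthonormal
basis of eigenfunctions $\psi_n$, $n\geq0$, whose eigenvalues satisfy
$\Lambda_{n+1}-\Lambda_n\geq1$ and $|\Lambda_n-n|\lesssim1$. Its
derivative along the BO vector field is $[\mathsf B,L]$, where
$\mathsf B=i(T_{|\partial_x|u}-T_u^2)$ is skew-adjoint and
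$\mathsf B1=-iL^21$.

We write $(\cdot,\cdot)$ for the inner product, and put
$z_n=(1,\psi_n)$ and $Z=1+\sup_n\jb n^2|z_n|$. The function
$\varphi_n=e^{-inx}\psi_n$ satisfies
\[
 \|\varphi_n'\|_2\leq|\Lambda_n-n|+\|u\|_2\|\varphi_n\|_\infty
 \lesssim1+\|\varphi_n'\|_2^{1/2},
\]
so it is bounded in $H^1$. Also $\|(L-k)e^{ikx}\|_2\leq\|u\|_2$ for
$k\geq0$. Thus the matrix $\jb{n-k}(e^{ikx},\psi_n)$ has rows and
columns bounded in $\ell^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:banded}
 \sum_k\jb{k-n}^2|b_k|^2\lesssim1\quad\Longrightarrow\quad
 \sum_k|b_kh_k|\lesssim\sup_{|k|\geq|n|/2}|h_k|+\frac{\|h\|_{\ell^2}}{\jb n}.
\end{equation}
Since $\Pi u=-L1$, its coefficients in the basis $\psi_n$ are
$-\Lambda_nz_n$. Applying \eqref{eq:banded} to both changes of basis gives
\[
 Z\asymp1+\|u\|_{\FL^1}.
\]
Parseval's identity for $1$ and $\Pi u$ also gives $\sum_n|z_n|\lesssim1$.

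Put $\phi=\cK u$, so that $\partial_tL=[\mathsf B,L]-T_\phi$. The
commutator does not change $|z_n|$, because $\mathsf B1=-iL^21$.
First-order perturbation theory therefore gives
\[
 \bigl|\partial_t|z_n|^2\bigr|\leq2|z_n|\sum_{p\ne n}
   \frac{|(\phi\psi_n,\psi_p)|\,|z_p|}{|p-n|}.
\]
By Bessel's inequality, the terms with $p\geq n/2$ add up to
$O(\jb n^{-2}Z\|\phi\psi_n\|_2)=O(\jb n^{-2}Z)$. For $p<n/2$, the inner
product is the Fourier coefficient of $\phi\varphi_n\overline{\varphi_p}$
at $p-n$. Since $\varphi_n\overline{\varphi_p}$ is bounded in $H^1$,
\eqref{eq:banded} bounds it by $O(Z/n)$. These terms also add up to
$O(\jb n^{-2}Z)$. Hence $\jb n^4|\partial_t|z_n|^2|\lesssim Z^2$, and
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main:flow}]
Apply (i) to the Fourier truncations of $u_0$. The bound of
Proposition~\ref{prop:global} passes to the limit at each $t\in I$.
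By (ii), $I$ has no finite endpoint.
\end{proof}

\section{The Talbot effect}\label{sec:talbot}

Let $u_0\in BV(\T)$ and fix $t\in I$. The function $A(0)$ is Lipschitz,
so $f_0=e^{-iA(0)}u_0$ has bounded variation. Let $\nu$ be the measure
$(2\pi i)^{-1}\partial_xf_0$, translated by $y(t)$. A jump of $u_0$ at
$x_j$ gives an atom of $\nu$ at $x_j+y(t)$, of modulus
$|[u_0]_{x_j}|/(2\pi)$. With $\wh\nu(n)=\int e^{-inx}\,d\nu$,
Theorem~\ref{main:representation} reads
\begin{equation}\label{eq:measure}
 u(t)=2\operatorname{Re}(bW)+r(t),\qquad
 W(x)=\sum_{n\geq1}\frac{\wh\nu(n)}ne^{itn^2+inx}.
\end{equation}
Here $b=e^{iA(t)+i\theta(t)}$ has modulus one. It belongs to $C^\gamma$
for every $\gamma<1$, since $F'(u(t))\in L^p$ for every finite $p$.

\subsection{Irrational times}
Fix a nonzero nonnegative $\varphi\in C_c^\infty(1,2)$, and let
$\Delta_N$ have multiplier $\varphi(|n|/N)$ for real $N\geq1$. We use
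the following results of X.~Chen. They hold for irrational
$t/(2\pi)$, any finite complex measure $\nu$ with a nonzero atom, and
any $b\in C^{3/4}$ of modulus one.
\begin{enumerate}[label=(C\arabic*)]
\item Continuity and essential boundedness of $\operatorname{Re}(bW)$
are each equivalent to $\sum_jq_j^{-1/2}\log q_{j+1}<\infty$
\cite[Proposition~4.1]{Chen}.
\item If $0<\gamma\leq1/2$ and $q_{j+1}\lesssim q_j^{1/\gamma-1}$, then
$\sum_{n\geq1}e^{itn^2+inx}/n\in C^\gamma$
\cite[Proposition~3.4]{Chen}. Hence $W\in C^\gamma$.
\item For large $N$,
$\|\operatorname{Re}(b\Delta_NW)\|_2\gtrsim N^{-1/2}$. Given
$\varkappa>0$, for large $j$ and $N=\sqrt{q_jq_{j+1}}$ there is a set
$\Omega$ of measure $O_\varkappa(q_j/N)$ with
$\|\Delta_NW\|_{L^2(\T\setminus\Omega)}\leq\varkappa N^{-1/2}$.
This is \cite[Lemmas~5.4 and~5.5]{Chen} for finitely many atoms. By
\cite[Lemma~5.6]{Chen}, the atomless part and a small atomic tail change
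$\Delta_NW$ by an arbitrarily small multiple of $N^{-1/2}$ in $L^2$.
\item A real function in $\bigcap_{\gamma<1/2}C^\gamma$ which is not in
$H^{1/2}$ has a graph of upper Minkowski dimension $3/2$
\cite[Lemma~5.11]{Chen}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main:irrational}]
The remainder in \eqref{eq:measure} lies in $C^\gamma$ for every
$\gamma<1/2$. Thus (C1) gives the continuity criterion, and (C2) gives
sufficiency in the H\"older criterion.

For necessity we argue as in \cite[Proposition~5.7]{Chen}. The
commutator $[\Delta_N,b]$ has norm $O(N^{-3/4})$ on $L^2$, and
$r(t)\in H^{3/4}$. Therefore
\[
 \|\Delta_Nu(t)-2\operatorname{Re}(b\Delta_NW)\|_2\lesssim N^{-3/4}.
\]
Take $N=\sqrt{q_jq_{j+1}}$ and a small $\varkappa$ in (C3). Then
$\|\Delta_Nu(t)\|_{L^2(\Omega)}\gtrsim N^{-1/2}$, so
$\|\Delta_Nu(t)\|_\infty\gtrsim q_j^{-1/2}$. If $u(t)\in C^\gamma$, the
left side is $O(N^{-\gamma})$, which forces
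$q_{j+1}\lesssim q_j^{1/\gamma-1}$.

The same comparison gives $\|\Delta_Nu(t)\|_2\gtrsim N^{-1/2}$ for all
large $N$, so $u(t)\notin H^{1/2}$. For almost every $t$ the denominator
condition holds for every $\gamma<1/2$. Now (C4) gives the dimension.
\end{proof}

\subsection{Rational times}
\begin{proof}[Proof of Theorem~\ref{main:rational}]
The function $f_0$ is piecewise $C^{1,\gamma}$. Hence
\[
 \wh\nu(n)=\sum_j\nu_je^{-in(x_j+y(t))}+O(n^{-\gamma}),\qquad
 |\nu_j|=\frac{|[u_0]_{x_j}|}{2\pi},
\]
where we may assume $\gamma\leq1$. The error contributes a continuous
function to $W$. The sequence $e^{itn^2}$ has period $q$, so it is a
linear combination of the characters $e^{-2\pi iln/q}$. There are
therefore coefficients $G_z$, indexed by the points in the theorem, with
\begin{equation}\label{eq:revival}
 e^{itn^2}\sum_j\nu_je^{-in(x_j+y(t))}=\sum_zG_ze^{-inz},\qquad n\in\Z.
\end{equation}
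It follows that $W-\sum_zG_z(\mathcal C_z+i\mathcal J_z)$ is
continuous. Since $b$ is H\"older continuous, so is
$(b-b(z))(\mathcal C_z+i\mathcal J_z)$, with a smaller exponent.
Formula \eqref{eq:measure} now gives the stated decomposition, with
$\mathsf a_z-i\mathsf b_z=2b(z)G_z$. Finally, average the squared moduli
of both sides of \eqref{eq:revival} over $1\leq n\leq N$ and let
$N\to\infty$. This yields $\sum_z|G_z|^2=\sum_j|\nu_j|^2$, which is
\eqref{eq:strength} because $|b|=1$.
\end{proof}

\end{document}
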